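\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\db}{\bar\partial}

\title{Inner vortices and invariant subspaces of Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii recently used the Gauss curvature equation to parametrize the cyclic subspaces of the weighted Bergman space $A^2_1$ by inner functions. We parametrize all invariant subspaces of $A^2_\alpha$, for every $\alpha>-1$ and every index, finite or infinite. They correspond bijectively to the inner solutions of an operator-valued Gauss curvature equation, the non-abelian vortex equation on the hyperbolic plane. The index of a subspace is the rank of its solution, and inclusions correspond to contractive holomorphic maps. As an application, we show that the invariant subspaces of finite index which are preserved by a cocompact surface group are classified by stable pairs on the quotient Riemann surface.
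\end{abstract}

\section{Introduction}

Beurling's theorem assigns an inner function to each non-zero invariant subspace of $H^2$. In this paper, we prove a counterpart for the weighted Bergman spaces. Fix $\alpha>-1$, and write $\rho=1-|z|^2$ and $dA=dx\,dy/\pi$. The space $A^2_\alpha$ is formed by the holomorphic functions on the unit disk with
$$
\|f\|^2=\int_\D |f|^2\rho^\alpha\,dA<\infty .
$$
An {\em invariant subspace} is a closed subspace $X$ with $zX\subset X$, and its {\em index} is $\dim X/zX$. The cyclic subspace $[f]$ generated by a function $f\neq0$ has index one. In contrast with $H^2$, every index $1,2,\dots,\infty$ occurs \cite{ABFP,HRS}, and describing the invariant subspaces is a basic problem of the subject, see \cite{AHR}.

Building on work of Kraus \cite{Kraus}, Ivrii \cite{I1,I2} proved that $I\to[I']$ is a bijection from inner functions, modulo $\aut(\D)$, onto the non-zero cyclic subspaces of $A^2_1$. The inverse map is obtained by solving the Gauss curvature equation. We show that once the unknown in this equation is allowed to be an operator, one obtains every invariant subspace.

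Let $\E\ne0$ be a separable Hilbert space. A {\em metric} is a smooth function $g$ whose values are positive invertible operators on $\E$. We write $|v|_g^2=\langle gv,v\rangle$. A {\em vortex} of rank $\dim\E$ is a metric $g$ on $\D$, together with a holomorphic function $H:\D\to\E^*$, such that
\begin{equation}
\label{eq:vortex}
R(g):=(\db g)\,g^{-1}(\partial g)-\partial\db g=\rho^{\alpha-1}H^*H .
\end{equation}
Two vortices are {\em equivalent} if $g_1=\Psi^*g_2\Psi$ and $H_1=H_2\Psi$ for a holomorphic function $\Psi$ whose values are invertible operators. Let $m_t(u)$ denote the mean of $u$ over the circle $|z|=t$, and set
$$
\Hs(g,H)=\Bigl\{s:\D\to\E\text{ holomorphic}\ :\ Hs\in A^2_\alpha,\ \ \sup_{t<1}m_t(|s|_g^2)<\infty\Bigr\}.
$$
We call a vortex {\em inner} if $m_t(|s|^2_g)\to0$ as $t\to1$ for every $s\in\Hs(g,H)$.

\begin{theorem}
\label{main-thm}
For every $\alpha>-1$, the map
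$$
(g,H)\ \to\ X(g,H)=\{Hs: s\in\Hs(g,H)\}
$$
is a bijection from the equivalence classes of inner vortices onto the non-zero invariant subspaces of $A^2_\alpha$. The index of $X(g,H)$ is the rank of the vortex. Moreover, $X(g_1,H_1)\subset X(g_2,H_2)$ if and only if there is a holomorphic operator-valued function $\Psi$ with $H_1=H_2\Psi$ and $\Psi^*g_2\Psi\le g_1$.
\end{theorem}

\subsection{Inner vortices}

When $\alpha=1$ and $\E=\mathbb C$, the substitution $g=2e^{-2u}$ turns (\ref{eq:vortex}) into the Gauss curvature equation $4\partial\db u=|H|^2e^{2u}$. By Liouville's theorem \cite[Theorem 3.3]{KR}, a solution with $H\not\equiv0$ is equivalent to
\begin{equation}
\label{eq:liouville}
g_F=\tfrac12(1-|F|^2)^2,\qquad H=F',
\end{equation}
for a non-constant holomorphic map $F:\D\to\D$, unique up to $\aut(\D)$. We will see that this vortex is inner exactly when $F$ is an inner function, and that its subspace is then $[F']$. Thus Theorem \ref{main-thm} contains the main result of \cite{I2}.

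Inner vortices can also be recognized from the equation alone, without reference to any function space:

\begin{theorem}
\label{rigidity-thm}
A vortex $(g,H)$ is inner if and only if $g$ is the only solution $\tilde g$ of $R(\tilde g)=\rho^{\alpha-1}H^*H$ such that $C^{-1}g\le\tilde g\le Cg$ on $\D$ for some constant $C$.
\end{theorem}

\subsection{Periodic subspaces}

The lattice of invariant subspaces of $A^2_\alpha$ contains the lattice of any strict contraction on a separable Hilbert space as an interval \cite{ABFP}, so one cannot expect to list all inner vortices. In the presence of symmetry, however, Theorem \ref{main-thm} becomes explicit.

Let $\Gamma$ be a torsion-free cocompact Fuchsian group, let $\mathfrak g$ be the genus of $\Sigma=\D/\Gamma$, and put $\tau=(\alpha+1)(\mathfrak g-1)$. We call an invariant subspace $X$ {\em periodic} if $f\circ\gamma\in X$ for all $f\in X$ and $\gamma\in\Gamma$. A {\em pair} $(V,\phi)$ is a holomorphic vector bundle on $\Sigma$ with a holomorphic section $\phi\not\equiv0$. Write $\mu=\deg/\rk$. Following Bradlow \cite{Bradlow}, the pair is {\em $\tau$-stable} if
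\begin{itemize}
\item $\mu(V')<\tau$ for every non-zero subbundle $V'\subseteq V$,
\item $\mu(V/V')>\tau$ for every proper subbundle $V'$ which contains $\phi$.
\end{itemize}
Give $V^*$ any Hermitian metric and lift it to $\D$. Let $X(V,\phi)$ be the set of functions $\phi\cdot s$, where $s$ runs over the holomorphic sections of the lifted bundle with $\int_\D|s|^2\rho^\alpha dA<\infty$.

\begin{theorem}
\label{periodic-thm}
The map $(V,\phi)\to X(V,\phi)$ is a bijection from the isomorphism classes of $\tau$-stable pairs of rank $n$ onto the periodic invariant subspaces of $A^2_\alpha$ of index $n$, for every $1\le n<\infty$.
\end{theorem}

In rank one, stability means $\deg V<\tau$. For a divisor consisting of one point, this is Jones' criterion \cite{Jones} for a non-zero function in $A^2_\alpha$ to vanish on an orbit of $\Gamma$. In rank two, varying $\alpha$ produces the family of moduli spaces studied by Thaddeus \cite{Thaddeus}.

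\subsection{Related work}

Aleman, Richter and Sundberg \cite{ARS} proved that an invariant subspace $X\subset A^2_0$ is generated by $X\ominus zX$. Shimorin \cite{Shimorin} extended this to $-1<\alpha\le1$, and Lin, Xu and Yu \cite{LXY} recently showed that it fails for all $\alpha>1$. Subspaces of arbitrary index have also been represented by operator-valued multipliers \cite{MR,BB}. What is new here is a parametrization by the solutions of a local differential equation, valid for all weights and indices.

Up to a conformal factor, (\ref{eq:vortex}) is the vortex equation of gauge theory, see Section \ref{sec:periodic}. Its relation to Liouville's equation in rank one goes back to Witten \cite{Witten}. The bundle that we attach to a subspace is dual to that of Cowen and Douglas \cite{CD}, but it carries a different metric.

The proof in \cite{I2} relies on fractional powers of a quotient of two functions, which are not available in higher rank. We use instead an extension theorem of Ohsawa--Takegoshi type \cite{OT}, proved by the twisting method as in Berndtsson \cite{Berndtsson}, and a reconstruction formula based on Cauchy integrals. The uniqueness argument adapts a device of Marcus and V\'eron \cite{MV} for scalar equations. For the Dirichlet problem and the maximum principle with $H=0$, see \cite{CS,Donaldson} and, in infinite rank, Lempert \cite{Lempert}.

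\section{Preliminaries}

From now on, $\Delta=\partial\db$ and $w=\rho^{\alpha-1}$. A {\em section} is a holomorphic $\E$-valued function. Smoothness refers to the operator norm. The H\"older norms of a self-adjoint function $\sigma$ are comparable to the suprema of those of $\langle\sigma v,v\rangle$ over unit vectors $v$. Hence the usual estimates for the Poisson equation hold for operator-valued functions.

\subsection{The Dirichlet problem}

For a metric $g$, set $T=g^{-1}\partial g$ and $D=\partial+T$. Direct computation shows that for a section $s$ and a real function $u$,
\begin{gather}
\label{eq:bochner}
\partial|s|_g^2=\langle Ds,s\rangle_g,\qquad \Delta|s|_g^2=|Ds|_g^2-\langle R(g)s,s\rangle,\\
\label{eq:identities}
\db T=-g^{-1}R(g),\qquad \Delta g=T^*gT-R(g),\qquad R(e^ug)=e^u\bigl(R(g)-g\Delta u\bigr).
\end{gather}
The section $s(z)=v-(z-a)T(a)v$ satisfies $s(a)=v$ and $Ds(a)=0$. We call it {\em $g$-normal at $a$}.

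In this subsection, $Q\ge0$ is any smooth operator-valued function on $\D$. A metric $d$ is a {\em solution} if $R(d)=Q$ and a {\em supersolution} if $R(d)\ge Q$. A smooth function $h\ge0$, not necessarily invertible, is a {\em subsolution} if $\Delta|s|_h^2\ge-\langle Qs,s\rangle$ for all local sections $s$. For a metric, this means $R(h)\le Q$. The first two lemmas only require $C^2$ smoothness.

\begin{lemma}
\label{difference}
Let $d$ be a supersolution, $h$ a subsolution and $\lambda>1$. If $\lambda d-h$ is a metric, then $(\lambda d-h)/(\lambda-1)$ is a supersolution.
\end{lemma}

\begin{proof}
If $s$ is $d$-normal at $a$, then at this point,
$$
-\langle R(\lambda d-h)s,s\rangle\le\Delta|s|^2_{\lambda d-h}\le-(\lambda-1)\langle Qs,s\rangle .
$$
It remains to note that $R$ is homogeneous of degree one.
\end{proof}

\begin{lemma}
\label{comparison}
Let $B\Subset\D$ be a disk, and let $d,h$ be metrics on $B$ which are continuous and invertible on $\overline B$.

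{\rm(i)} If $R(d)\ge0$ and $d\ge c$ on $\partial B$ for a constant $c>0$, then $d\ge c$ on $B$.

{\rm(ii)} If $R(h)\le Q\le R(d)$ and $h\le d$ on $\partial B$, then $h\le d$ on $B$.
\end{lemma}

\begin{proof}
(i) We have $\Delta(d^{-1})=d^{-1}\bigl(R(d)+(\partial d)d^{-1}(\db d)\bigr)d^{-1}\ge0$, so the maximum principle applies to $\langle d^{-1}v,v\rangle$.

(ii) Choose $c>0$ with $d\ge c$. Suppose that the least $\lambda_0$ with $h\le\lambda_0d$ exceeds 1. For $\lambda>\lambda_0$, Lemma \ref{difference} and part (i) give $\lambda d-h\ge(\lambda-1)c$ on $B$. Letting $\lambda\to\lambda_0$ contradicts the minimality of $\lambda_0$, since $d$ is bounded.
\end{proof}

\begin{lemma}
\label{dirichlet}
Let $B\Subset\D$ be a disk and $b$ a metric on $\D$. There is a unique solution $g\in C^{2,1/2}(\overline B)$ with $g=b$ on $\partial B$. It is smooth in $B$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{comparison} and smoothness from (\ref{eq:identities}). For existence, we consider the problems
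$$
R(g)=\theta Q\ \text{ in }B,\qquad g=b_\theta:=(1-\theta)I+\theta b\ \text{ on }\partial B,\qquad 0\le\theta\le1 .
$$
Write $B=B(z_0,r)$ and $\psi=r^2-|z-z_0|^2$. The constants in this proof are independent of $\theta$.

{\em Estimates for a solution.} For large $K$, (\ref{eq:identities}) gives $R(e^{-K\psi}b_\theta)\le\theta Q\le R(e^{K\psi}b_\theta)$. Hence any solution $g\in C^{2,1/2}(\overline B)$ satisfies $e^{-K\psi}b_\theta\le g\le e^{K\psi}b_\theta$. This bounds $g$ and $g^{-1}$ in $B$, and $T$ on $\partial B$. As $\db T=-\theta g^{-1}Q$ is bounded, $T$ is the sum of a bounded Cauchy transform and a holomorphic function. By the maximum principle, $T$ is bounded in $B$. The equation $\Delta g=T^*gT-\theta Q$ now bounds $g$ in $C^{1,1/2}(\overline B)$, and then in $C^{2,1/2}(\overline B)$.

{\em Estimates for the linearization.} The derivative of $-R$ at $g$ is
$$
L\sigma=\Delta\sigma-(\db\sigma)T-T^*\partial\sigma+T^*\sigma T .
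$$
If $s$ is $g$-normal at $a$, then $\langle(L\sigma)s,s\rangle=\Delta\langle\sigma s,s\rangle$ at $a$. By (\ref{eq:bochner}), it follows that
$$
Lg\le0,\qquad L\bigl((1+\psi)g\bigr)\le-g,\qquad R(d)\ge-Ld\ \text{ for any metric }d.
$$
We claim that if $L\sigma\le0$ in $B$ and $\sigma\ge0$ on $\partial B$, then $\sigma\ge0$. Otherwise, the least $\lambda_0$ with $\sigma+\lambda_0g\ge0$ is positive. Choose $c>0$ with $g\ge c$. For $\lambda>\lambda_0$, the metric $d=\sigma+\lambda g$ has $R(d)\ge0$, so $d\ge\lambda_0c$ by Lemma \ref{comparison}(i). Letting $\lambda\to\lambda_0$ contradicts minimality.

For self-adjoint $\sigma$ vanishing on $\partial B$, we apply the claim to $c^{-1}\|L\sigma\|_\infty(1+\psi)g\pm\sigma$ and get $\|\sigma\|_\infty\le C\|L\sigma\|_\infty$. The Schauder estimate for $\Delta$ and interpolation then give $\|\sigma\|_{C^{2,1/2}}\le C\|L\sigma\|_{C^{0,1/2}}$.

{\em Continuation.} At $\theta=0$, we take $g=I$. Then $L=\Delta$ is an isomorphism from the self-adjoint $C^{2,1/2}$ functions vanishing on $\partial B$ onto the self-adjoint $C^{0,1/2}$ functions. Whenever a solution with invertible $L$ exists, the estimates above bound $g$, $g^{-1}$ and $L^{-1}$. The implicit function theorem therefore continues it, with $L$ invertible, over an interval whose length does not depend on $\theta$. We reach $\theta=1$ in finitely many steps.
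\end{proof}

\begin{lemma}
\label{limits}
Let $g_j$ be a monotone sequence of solutions on disks which increase to $\D$. If the $g_j$ lie between two fixed metrics on $\D$, then their pointwise strong limit is a solution.
\end{lemma}

\begin{proof}
Apply (\ref{eq:bochner}) to a constant unit section $v$ and integrate against a cutoff function. This bounds $T_jv$ in $L^2_{\rm loc}$, uniformly in $j$ and $v$. Since $\db(T_jv)=-g_j^{-1}Qv$ is locally bounded, so is $T_j$. By (\ref{eq:identities}) and interior estimates, all derivatives of $g_j$ are locally uniformly bounded. Hence the limit $g$ is smooth, and by interpolation, the derivatives of $g_jv$ converge to those of $gv$. Also $g_j^{-1}\to g^{-1}$ strongly. Since products of bounded strongly convergent sequences converge strongly, $R(g)=Q$.
\end{proof}

\subsection{Potentials}
\label{sec:potentials}

In the rest of the paper, $Q=wH^*H$, so that $\langle Qs,s\rangle=w|Hs|^2$. For $f$ holomorphic on $\D$, define
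$$
U_f(a)=\int_\D\log\Bigl|\frac{1-\bar az}{z-a}\Bigr|^2\,|f(z)|^2w(z)\,dA(z).
$$
Since $m_t(|f|^2)$ increases with $t$, we have $\|f\|^2\le U_f(0)\le C\|f\|^2$. For $\gamma\in\aut(\D)$, set $f^\gamma=(\gamma')^{(\alpha+1)/2}f\circ\gamma$. Then $U_{f^\gamma}=U_f\circ\gamma$, and so $U_f(a)\asymp\|f\|^2$ locally uniformly in $a$. If $f\in A^2_\alpha$, then $\Delta U_f=-w|f|^2$ and $m_t(U_f)\to0$ as $t\to1$.

\begin{lemma}
\label{majorant}
Let $(g,H)$ be a vortex and $s$ a section with $f=Hs\in A^2_\alpha$.

{\rm(i)} $s\in\Hs(g,H)$ if and only if $|s|_g^2\le U_f+p$ for a harmonic function $p\ge0$.

{\rm(ii)} If $\liminf_{t\to1}m_t(|s|_g^2)=0$, then $|s|_g^2\le U_f$, and hence $m_t(|s|_g^2)\to0$.
\end{lemma}

\begin{proof}
By (\ref{eq:bochner}), the function $u=(|s|_g^2-U_f)^+$ is subharmonic, and $u\le|s|_g^2\le u+U_f$. It has a harmonic majorant if and only if its means are bounded. It vanishes if its means tend to zero along a sequence $t\to1$.
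\end{proof}

Thus a vortex is inner if and only if
\begin{equation}
\label{eq:inner}
|s|_g^2\le U_{Hs}\qquad\text{for all }s\in\Hs(g,H).
\end{equation}
The substitution $(g,H,s)\to(g\circ\gamma,H^\gamma,s\circ\gamma)$ preserves solutions and supersolutions. By Lemma \ref{majorant}, it also preserves membership in $\Hs$ and the property of being inner. We refer to this as {\em M\"obius invariance}.

Finally, for a metric $d$, we define the energy
$$
N_t(s;d)=m_t(|s|_d^2)+\int_{|z|<t}\log\frac{t^2}{|z|^2}\,|Hs|^2w\,dA .
$$
If $g$ is a solution, then (\ref{eq:bochner}) and Green's formula give
\begin{equation}
\label{eq:energy}
N_t(s;g)=|s(0)|_g^2+\int_{|z|<t}\log\frac{t^2}{|z|^2}\,|Ds|_g^2\,dA .
\end{equation}
This is increasing in $t$, and it is bounded exactly when $s\in\Hs(g,H)$.

\section{An extension argument}

In this section, we construct sections of controlled energy with a prescribed value at one point. The constants depend only on $\alpha$, and in particular not on the rank. We begin with a version of the Ahlfors--Schwarz lemma. Set $\kappa=|\alpha-1|+2$ and $\rho_r=(r^2-|z|^2)/r$.

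\begin{lemma}
\label{schwarz}
If $d$ is a supersolution on $B(0,r)$, $r\le1$, then $Q\le\kappa\rho_r^{-2}d$.
\end{lemma}

\begin{proof}
Let $\nu=Hd^{-1}H^*=\max_v|Hv|^2/|v|_d^2$, so that $Q\le w\nu d$. At a point $a$ where $\nu>0$, take the $d$-normal section $s$ through a maximizing vector. Then $\nu\ge|Hs|^2/|s|_d^2$ with equality at $a$. Hence at $a$,
$$
\Delta\log\nu\ge-\Delta\log|s|_d^2=\langle R(d)s,s\rangle/|s|_d^2\ge w\nu .
$$
Let $t<r$. We have $\Delta\log\rho_t=-\rho_t^{-2}$ and $\Delta\log w=-(\alpha-1)\rho^{-2}\ge-|\alpha-1|\rho_t^{-2}$. At a positive maximum of $w\nu\rho_t^2$ in $B(0,t)$, we get $0\ge w\nu-\kappa\rho_t^{-2}$. Thus $w\nu\rho_t^2\le\kappa$, and we let $t\to r$.
\end{proof}

\subsection{Extension from a point}

\begin{lemma}
\label{extension}
Let $d$ be a supersolution on $B(0,r)$, $r\le1$, and let $v\in\E$ and $t_0<r$. There are a section $s$ on $B(0,r)$ and a radius $t\in(t_0,r)$ such that
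$$
s(0)=v,\qquad N_t(s;d)\le C_0|v|^2_{d(0)},\qquad\text{where }C_0=6\kappa+30 .
$$
\end{lemma}

\begin{proof}
We replace $d(z)$ by $d(rz)$ and $Q(z)$ by $r^2Q(rz)$. By Lemma \ref{schwarz}, we may then assume that $r=1$, using only that $0\le Q\le R(d)$ and $Q\le\kappa\rho^{-2}d$. Choose $n$ with $t_0^{2n}\le1/2$, and put
$$
G=\log\frac1{|z|^2},\qquad \omega=G+\rho+\frac{1-|z|^{2n}}n,\qquad P=G\,d^{-1}Q+1+n|z|^{2n-2}.
$$
The operator $P\ge1$ is self-adjoint with respect to $d$. We have $G\le\omega\le3G$ and $|\db\omega|\le3/|z|$. Since $|z|^2G^2\le\rho^2$ and $n|z|^{2n}G\le1$ for all $n\ge1$,
\begin{equation}
\label{eq:Pbound}
\omega P\le3(\kappa+2)|z|^{-2}.
\end{equation}

Let $\varphi:\D\to\E$ be smooth, compactly supported and constant near the origin. Set $\beta=d^{-1}\varphi$, so that $D\beta=d^{-1}\partial\varphi$, where $D$ is formed with $d$. From $\db D-D\db=-d^{-1}R(d)$, we obtain the Bochner--Kodaira identity
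$$
|D\beta|_d^2-|\db\beta|_d^2=2\re\db\langle D\beta,\beta\rangle_d-\Delta|\beta|_d^2+\langle R(d)\beta,\beta\rangle .
$$
We multiply by $\omega$ and integrate by parts. As $-\Delta\omega\,dA=\delta_0+(1+n|z|^{2n-2})\,dA$, this yields
$$
|\beta(0)|_d^2+\int\langle P\beta,\beta\rangle_d\,dA\le\int\omega|D\beta|_d^2\,dA+6\int\frac{|\langle D\beta,\beta\rangle_d|}{|z|}\,dA .
$$
Let $Y=\int|z|^{-2}\langle P^{-1}D\beta,D\beta\rangle_d\,dA$. By (\ref{eq:Pbound}), the first term on the right is at most $3(\kappa+2)Y$. By the Cauchy--Schwarz inequality, the second is at most $\int\langle P\beta,\beta\rangle_d\,dA+9Y$. Therefore,
$$
|\beta(0)|_d^2\le(3\kappa+15)\,Y .
$$

Apply the Riesz representation theorem to the functional $D\beta\to\langle\beta(0),v\rangle_d$. We obtain a function $u:\D\to\E$ such that
$$
\int|z|^2\langle Pu,u\rangle_d\,dA\le(3\kappa+15)|v|_{d(0)}^2,\qquad \langle v,\varphi(0)\rangle=-\int\langle u,\partial\varphi\rangle\,dA
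$$
for all $\varphi$ as above. Hence $u$ is holomorphic away from the origin. The function $s=zu$ is square integrable near the origin, so it extends holomorphically there. The Cauchy--Pompeiu formula gives $-\int\langle s/z,\partial\varphi\rangle\,dA=\langle s(0),\varphi(0)\rangle$, and so $s(0)=v$. Finally, the bound on $u$ implies
$$
\int_0^1m_t(|s|_d^2)\,d(t^{2n})+\int G\langle Qs,s\rangle\,dA\le(3\kappa+15)|v|_{d(0)}^2 .
$$
As $(t_0,1)$ has mass at least $1/2$ for the measure $d(t^{2n})$, it contains a suitable $t$.
\end{proof}

\begin{lemma}
\label{global-extension}
Let $(g,H)$ be a vortex, and let $d$ be a supersolution on $\D$ with $d\ge\varepsilon g$ for some $\varepsilon>0$. For any $a\in\D$ and $v\in\E$, there is $s\in\Hs(g,H)$ with
$$
s(a)=v,\qquad U_{Hs}(a)\le C_0|v|^2_{d(a)} .
$$
\end{lemma}

\begin{proof}
By M\"obius invariance, we may take $a=0$. Lemma \ref{extension} provides sections $s_j$ and radii $t_j\to1$ with $s_j(0)=v$ and $N_{t_j}(s_j;d)\le C_0|v|_{d(0)}^2$. By the monotonicity in (\ref{eq:energy}), $N_t(s_j;g)$ is bounded uniformly in $j$ and $t\le t_j$. In particular, the $s_j$ are locally bounded, so a subsequence converges weakly at every point to a section $s$. Fatou's lemma gives the conclusion.
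\end{proof}

\subsection{Comparison at infinity}

The constant in Lemma \ref{global-extension} does not depend on $\varepsilon$. This allows us to improve a rough comparison to a sharp one.

\begin{lemma}
\label{sharp}
Let $(g,H)$ be a vortex and $h$ a subsolution on $\D$. If $|s|_h^2\le U_{Hs}$ for all $s\in\Hs(g,H)$, then $h\le g$.
\end{lemma}

\begin{proof}
By Lemma \ref{global-extension}, $h\le C_0d$ for every supersolution $d$ which dominates a positive multiple of $g$. In particular, $h\le C_0g$. Suppose that the least $\lambda_0$ with $h\le\lambda_0g$ on $\D$ exceeds 1. For $\lambda>\lambda_0$, Lemma \ref{difference} allows us to take $d=(\lambda g-h)/(\lambda-1)$. This gives $(C_0+\lambda-1)h\le C_0\lambda g$. Letting $\lambda\to\lambda_0$, we arrive at the contradiction
$$
\lambda_0\le\frac{C_0\lambda_0}{C_0+\lambda_0-1}<\lambda_0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity-thm}]
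Suppose that $(g,H)$ is inner and $\tilde g$ is a comparable solution. Then $\Hs(\tilde g,H)=\Hs(g,H)$, and $(\tilde g,H)$ is inner as well. By (\ref{eq:inner}) and Lemma \ref{sharp}, $\tilde g\le g$ and $g\le\tilde g$.

Conversely, suppose that $g$ is the only solution comparable to $g$. Let $g_r$ be the solution on $B(0,r)$ with boundary values $g/2$. By Lemma \ref{comparison}, $g/2\le g_r\le g$ and $g_r$ increases with $r$. By Lemma \ref{limits}, the limit is a solution, so it equals $g$. Let $s\in\Hs(g,H)$, and choose a harmonic function $p\ge0$ with $|s|_g^2\le U_{Hs}+p$. The function $|s|^2_{g_r}-U_{Hs}$ is subharmonic in $B(0,r)$ and is at most $p/2$ on the boundary. Letting $r\to1$, we get $|s|_g^2\le U_{Hs}+p/2$. Iterating proves (\ref{eq:inner}).
\end{proof}

\section{The correspondence}

Let $X\neq0$ be an invariant subspace. In this section, we write $\zeta$ for the variable of the functions in $X$. A {\em frame} for $X$ is a holomorphic family of bounded surjective operators
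$$
\pi_z:X\to\E,\qquad\ker\pi_z=(\zeta-z)X,\qquad z\in\D .
$$
Note that $\dim\E$ is the index of $X$, and that $\pi_z(\varphi f)=\varphi(z)\pi_zf$ when $\varphi$ is holomorphic near $\overline\D$. We write $\pi f$ for the section $z\to\pi_zf$.

Frames always exist. Indeed, multiplication by $\zeta-a$ is bounded below on $X$. Let $\E_a=X\ominus(\zeta-a)X$. The map $(f,e)\to(\zeta-z)f+e$ from $X\oplus\E_a$ to $X$ is invertible for $z=a$, and hence for $z$ near $a$. Thus the spaces $X/(\zeta-z)X$ form a holomorphic Hilbert bundle. By Bungart's theorem \cite{Bungart}, every such bundle over the disk is holomorphically trivial.

Near any point $a$, a frame has the holomorphic right inverse $\pi_a^*(\pi_z\pi_a^*)^{-1}$. Therefore, a holomorphic family of operators on $X$ which vanishes on $(\zeta-z)X$ factors holomorphically through $\pi_z$. In particular, there is a holomorphic function $H:\D\to\E^*$ with
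\begin{equation}
\label{eq:H}
f(z)=H(z)\pi_zf,\qquad f\in X .
\end{equation}

\subsection{From vortices to subspaces}

\begin{lemma}
\label{subspace}
If $(g,H)$ is an inner vortex, then $X=X(g,H)$ is a non-zero invariant subspace, and the formula $\pi_z(Hs)=s(z)$ defines a frame for $X$.
\end{lemma}

\begin{proof}
By (\ref{eq:inner}), a section $s\in\Hs(g,H)$ is determined by $Hs$, and $\|s(z)\|\lesssim\|Hs\|$ locally uniformly in $z$. If $Hs_j\to f$ in $A^2_\alpha$, then the $s_j$ converge locally uniformly to a section $s$ with $Hs=f$ and $|s|_g^2\le U_f$. Hence $X$ is closed. It is clearly invariant, and $\pi_z$ is a holomorphic family of bounded operators. These are surjective by Lemma \ref{global-extension} with $d=g$. If $s\in\Hs(g,H)$ vanishes at $a$, then $s/(z-a)\in\Hs(g,H)$, which identifies the kernel.
\end{proof}

\begin{lemma}
\label{order}
Let $(g_1,H_1)$ and $(g_2,H_2)$ be inner vortices with subspaces $X_1$ and $X_2$. Then $X_1\subset X_2$ if and only if there is a holomorphic $\Psi$ with $H_1=H_2\Psi$ and $\Psi^*g_2\Psi\le g_1$. Such a $\Psi$ is unique, and it is an equivalence if $X_1=X_2$.
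\end{lemma}

\begin{proof}
Let $\pi^1,\pi^2$ be the frames of Lemma \ref{subspace}. If $\Psi$ exists, then it maps $\Hs(g_1,H_1)$ into $\Hs(g_2,H_2)$. Hence $X_1\subset X_2$ and
\begin{equation}
\label{eq:Psi}
\Psi(z)\pi^1_zf=\pi^2_zf,\qquad f\in X_1,
\end{equation}
which determines $\Psi$.

Conversely, if $X_1\subset X_2$, then (\ref{eq:Psi}) defines a holomorphic $\Psi$ with $H_1=H_2\Psi$. By (\ref{eq:bochner}), $h=\Psi^*g_2\Psi$ is a subsolution for $H_1$. Any $s\in\Hs(g_1,H_1)$ has the form $\pi^1f$, so $|s|_h^2=|\pi^2f|^2_{g_2}\le U_f$. Lemma \ref{sharp} gives $h\le g_1$. If $X_1=X_2$, we can exchange the two vortices, and the two maps are inverse to each other by (\ref{eq:Psi}).
\end{proof}

\subsection{A reconstruction formula}

We now fix an invariant subspace $X\ne0$ and a frame $\pi$, and define $H$ by (\ref{eq:H}). Our starting point is the metric
$$
|v|^2_{b(z)}=\min\{U_f(z): f\in X,\ \pi_zf=v\}.
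$$
To see that $b$ is a metric, write $U_f(z)=\langle\mathbf U(z)f,f\rangle$. The operators $\mathbf U(z)$ on $X$ are positive and invertible, and they are smooth in $z$ because $\Delta U_f=-w|f|^2$. Then $b=(\pi\mathbf U^{-1}\pi^*)^{-1}$.

The metric $b$ is a supersolution. Indeed, if $f$ attains the minimum for $v$ at $a$, then $|\pi f|_b^2\le U_f$ with equality at $a$. Hence at $a$,
$$
-\langle R(b)v,v\rangle\le\Delta|\pi f|_b^2\le\Delta U_f=-w|Hv|^2 .
$$
We also have
\begin{equation}
\label{eq:lift}
\min\{\|f\|^2: f\in X,\ \pi_zf=v\}\le\rho(z)\,|v|^2_{b(z)} .
\end{equation}
For if $\pi_zf=v$, then $f_1=\frac{\rho(z)}{1-\bar z\zeta}f$ also satisfies $\pi_zf_1=v$. Using $1-x\le\log(1/x)$,
$$
\|f_1\|^2=\rho(z)\int_\D\Bigl(1-\Bigl|\frac{\zeta-z}{1-\bar z\zeta}\Bigr|^2\Bigr)|f|^2w\,dA(\zeta)\le\rho(z)U_f(z).
$$

The next lemma recovers an element of $X$ from a section.

\begin{lemma}
\label{reconstruction}
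{\rm(i)} If $3/4\le t<1$ and $s$ is a section near $\overline{B(0,t)}$, then $|s(0)|_b^2\le C_1N_t(s;b)$, where $C_1$ depends only on $\alpha$.

{\rm(ii)} If $s$ is a section on $\D$ and $\sup_tN_t(s;b)<\infty$, then $s=\pi f$ for some $f\in X$.
\end{lemma}

\begin{proof}
Let $F_z=\pi_z^*(\pi_z\pi_z^*)^{-1}s(z)$ be the element of $X$ of least norm with $\pi_zF_z=s(z)$. It is smooth in $z$, and by (\ref{eq:lift}),
\begin{equation}
\label{eq:Fbound}
m_t(\|F_z\|^2)\le(1-t^2)\,N_t(s;b).
\end{equation}
Since $\pi$ and $s$ are holomorphic, $\pi_z\db_zF_z=0$. Hence $\db_zF_z=(\zeta-z)W_z$ for a continuous $X$-valued function $W$. Define
$$
f_t=\int_{|z|<t}W_z\,dA(z)\in X .
$$
Apply the Cauchy--Pompeiu formula to $z\to F_z(\zeta)$ and to $z\to\pi_aF_z$. Since $F_\zeta(\zeta)=(Hs)(\zeta)$ and $\pi_a\db_zF_z=(a-z)\pi_aW_z$, we obtain
\begin{align}
\label{eq:cauchy1}
f_t(\zeta)&=\chi_{\{|\zeta|<t\}}\,(Hs)(\zeta)-\frac1{2\pi i}\int_{|z|=t}\frac{F_z(\zeta)}{z-\zeta}\,dz,&&|\zeta|\ne t,\\
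\label{eq:cauchy2}
\pi_af_t&=s(a)-\frac1{2\pi i}\int_{|z|=t}\frac{\pi_aF_z}{z-a}\,dz,&&|a|<t .
\end{align}

We claim that $\|f_t\|^2\lesssim N_t(s;b)$. Let $\delta=(1-t)/2$, and consider first the set where $\bigl||\zeta|-t\bigr|\ge\delta$. By the Cauchy--Schwarz inequality, the squared modulus of the last term in (\ref{eq:cauchy1}) is at most
$$
\frac{t^2}{|t^2-|\zeta|^2|}\,m_t(|F_z(\zeta)|^2)\le\frac1\delta\,m_t(|F_z(\zeta)|^2),
$$
with means taken in $z$. By (\ref{eq:Fbound}), its integral against $\rho^\alpha dA(\zeta)$ over this set is at most $4N_t(s;b)$. For $|\zeta|\le t-\delta$, we have $\rho(\zeta)\le3\log(t^2/|\zeta|^2)$, so the term $Hs$ contributes at most $3N_t(s;b)$.

It remains to consider the annulus $\bigl||\zeta|-t\bigr|<\delta$. This annulus and the annulus $t+\delta<|\zeta|<1$ both have $\rho^\alpha dA$-measure comparable to $\delta^{\alpha+1}$. Since $f_t$ is holomorphic on $\D$, the means of $|f_t|^2$ increase. Hence the integral over the first annulus is bounded by a constant times the integral over the second, which we have already estimated. The claim follows.

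By (\ref{eq:cauchy2}), $s(0)$ is the image under $\pi_0$ of $f_t+m_t(F_z)$. The squared norm of this element of $X$ is $\lesssim N_t(s;b)$. As $U_f(0)\lesssim\|f\|^2$, this proves (i).

In case (ii), the functions $f_t$ are bounded in $X$, so they converge weakly to some $f\in X$ along a sequence $t\to1$. For fixed $a$, the integral in (\ref{eq:cauchy2}) tends to zero by (\ref{eq:Fbound}). Hence $\pi_af=s(a)$.
\end{proof}

\subsection{From subspaces to vortices}

\begin{lemma}
\label{existence}
There is a metric $g$ such that $(g,H)$ is an inner vortex and $\Hs(g,H)=\{\pi f:f\in X\}$.
\end{lemma}

\begin{proof}
For a disk $B\Subset\D$, let $g_B$ be the solution on $B$ with boundary values $b$. As $b$ is a supersolution, Lemma \ref{comparison} shows that $g_B\le b$, and then that $g_B$ decreases as $B$ increases. Hence the strong limit
$$
g=\lim_{B\nearrow\D}g_B
$$
exists and does not depend on the exhaustion. We must show that it does not degenerate.

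Let $r>3/4$ and $d=g_{B(0,r)}$. Choose $t_0\in(3/4,r)$ so that $b\le2d$ for $t_0<|z|<r$. Given $v\in\E$, take $s$ and $t$ from Lemma \ref{extension}. By Lemma \ref{reconstruction}(i),
$$
|v|^2_{b(0)}\le C_1N_t(s;b)\le2C_1N_t(s;d)\le2C_0C_1|v|^2_{d(0)} .
$$
Thus $g(0)\ge c\,b(0)$, where $c=1/(2C_0C_1)$ depends only on $\alpha$.

For $\gamma\in\aut(\D)$, the invariant subspace $\{f^\gamma:f\in X\}$ has the frame $f^\gamma\to\pi_{\gamma(z)}f$. Since $\gamma$ maps disks to disks, the construction applied to this frame produces $H^\gamma$, $b\circ\gamma$ and $g\circ\gamma$. The estimate at the origin therefore gives
$$
c\,b\le g\le b\qquad\text{on }\D .
$$
By Lemma \ref{limits}, $(g,H)$ is a vortex.

If $f\in X$, then $|\pi f|_g^2\le|\pi f|_b^2\le U_f$, so $\pi f\in\Hs(g,H)$. Conversely, if $s\in\Hs(g,H)$, then $N_t(s;b)$ is bounded because $b\le g/c$. By Lemma \ref{reconstruction}(ii), $s=\pi f$ for some $f\in X$. In particular, (\ref{eq:inner}) holds.
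\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Equivalent vortices are simultaneously inner and give the same set $X(g,H)$. By Lemma \ref{subspace}, this set is an invariant subspace whose index is the rank. Lemma \ref{order} gives injectivity and the statement about inclusions. Lemma \ref{existence} and (\ref{eq:H}) give surjectivity.
\end{proof}

\section{Applications}

\subsection{Application to inner functions}

Let $\alpha=1$. We verify the assertions made after (\ref{eq:liouville}). If $(g_F,F')$ is inner, then testing with $s=1$ shows that $F$ is an inner function.

Conversely, let $F$ be a non-constant inner function. The subspace $X=[F']$ has the frame $\pi f=f/F'$, for which $H=F'$. Let $g$ be the metric of Lemma \ref{existence}. We show that $g=g_F$.

If $s$ is a polynomial, then $m_t(|s|^2g_F)\to0$, and so $|s|^2g_F\le U_{F's}$ by Lemma \ref{majorant}. By approximation, the same holds for all $s\in\Hs(g,F')$. Lemma \ref{sharp} gives $g_F\le g$.

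For the reverse inequality, we follow \cite{I1} and compare $g$ with the solutions $g_r=(1-r^2|F|^2)^2/(2r^2)$, $0<r<1$. Since $\Delta\log(g/g_r)=|F'|^2(1/g_r-1/g)$, the function $\log^+(g/g_r)$ is subharmonic. Its means tend to zero, because $g_r$ is bounded below and $m_t(g)\to0$. Hence $g\le g_r$, and letting $r\to1$ gives $g\le g_F$.

Thus the inner vortices of rank one are, up to equivalence, exactly the pairs $(g_F,F')$ with $F$ inner, and $X(g_F,F')=[F']$. Together with Theorem \ref{main-thm}, this gives a new proof of \cite[Theorem 1.1]{I2}.

\subsection{Application to periodic subspaces}
\label{sec:periodic}

The measure $\rho^{-2}dA$ descends to $\Sigma$, where it has total mass $\mathfrak g-1$. For a Hermitian metric $k$ on a bundle $V$ over $\Sigma$, let $\Theta_k\,dA$ be the curvature form, normalized so that its trace integrates to $\deg V$. Bradlow's theorem \cite{Bradlow} states that every $\tau$-stable pair $(V,\phi)$ carries a metric $k$ with
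\begin{equation}
\label{eq:bradlow}
\Theta_k=\rho^{-2}\bigl((\alpha+1)I-\phi\otimes\phi^*\bigr).
\end{equation}
Lift $V^*$ to the disk and trivialize it holomorphically. Then $\phi$ becomes a holomorphic function $H:\D\to(\mathbb C^n)^*$. Let $k^*$ be the dual metric and $g=\rho^{\alpha+1}k^*$. By (\ref{eq:identities}), equation (\ref{eq:vortex}) reads $R(k^*)=\rho^{-2}(H^*H-(\alpha+1)k^*)$, which is the dual of (\ref{eq:bradlow}). We call $(g,H)$ the {\em lifted vortex}.

\begin{lemma}
\label{stable-inner}
Suppose that $k$ solves (\ref{eq:bradlow}). The lifted vortex is inner if and only if $(V,\phi)$ is $\tau$-stable. In this case, $X(g,H)=X(V,\phi)$.
\end{lemma}

\begin{proof}
Let $p$ be the orthogonal projection onto a subbundle $V'$. With suitably normalized $L^2$ norms, the Chern--Weil formula gives
$$
\deg V'=\tau\rk V'-\|p\phi\|^2-\|\db p\|^2 .
$$
Therefore, the pair fails to be $\tau$-stable exactly when there is a holomorphic orthogonal splitting $V=V_1\oplus V_2$ with $\phi$ in $V_1$ and $V_2\ne0$. In that case, doubling the metric on $V_2$ gives a second solution comparable to the first. By Theorem \ref{rigidity-thm}, the lifted vortex is not inner.

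Now suppose that the pair is $\tau$-stable. The sections on $\D$ with $Ds=0$ and $Hs=0$ span a parallel subbundle of $\ker H$. It is $\Gamma$-invariant by M\"obius invariance, so if it were non-zero, it would yield a splitting as above. Hence there are no such sections other than $0$. A section with $Ds=0$ is determined by $s(0)\in\mathbb C^n$, so the same is true on the disk $\Omega=B(0,r)$ once $r$ is close to 1. We also take $r$ so large that the translates $\gamma\Omega$ cover $\D$.

We claim that all sections $s$ on $\D$ satisfy
\begin{equation}
\label{eq:poincare}
\int_\Omega|s|_g^2\,\rho^{-2}dA\le C\int_\Omega\bigl(|Ds|_g^2+w|Hs|^2\bigr)\,dA .
\end{equation}
If not, there is a sequence for which the left hand side equals 1 and the integral on the right tends to 0. This sequence is bounded in $W^{1,2}(\Omega)$. By Rellich's theorem, a subsequence converges to a non-zero section on $\Omega$ with $Ds=0$ and $Hs=0$, which is impossible.

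By M\"obius invariance, (\ref{eq:poincare}) holds on each $\gamma\Omega$ with the same constant. These sets have bounded overlap, and $\rho\asymp\rho(\gamma(0))$ on $\gamma\Omega$. Multiplying by $\rho(\gamma(0))$ and summing over $\Gamma$, we get
$$
\int_\D|s|_g^2\,\rho^{-1}dA\lesssim\int_\D\bigl(|Ds|_g^2+w|Hs|^2\bigr)\rho\,dA .
$$
By (\ref{eq:energy}), the right hand side is finite for $s\in\Hs(g,H)$.

On the other hand, if the left hand side is finite for a section $s$, then $Hs\in A^2_\alpha$ by Lemma \ref{schwarz}, and $\liminf_{t\to1}m_t(|s|_g^2)=0$. By Lemma \ref{majorant}, $s\in\Hs(g,H)$ and $|s|_g^2\le U_{Hs}$. Thus the vortex is inner, and $\Hs(g,H)$ consists of the sections with $\int|s|_g^2\rho^{-1}dA<\infty$. Since $|s|_g^2\rho^{-1}=|s|^2_{k^*}\rho^\alpha$, and any two metrics on $V^*$ are comparable, $X(g,H)=X(V,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic-thm}]
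Let $(V,\phi)$ be $\tau$-stable of rank $n$. By Bradlow's theorem, Lemma \ref{stable-inner} and Theorem \ref{main-thm}, $X(V,\phi)$ is an invariant subspace of index $n$. It is periodic by its definition.

Conversely, let $X$ be a periodic invariant subspace of index $n$. Let $(g,H)$ be its inner vortex, and put $k^*=\rho^{-\alpha-1}g$. For $\gamma\in\Gamma$, the pullback $(k^*\circ\gamma,H\circ\gamma)$ corresponds to the vortex $(|\gamma'|^{-\alpha-1}g\circ\gamma,H\circ\gamma)$, which is equivalent to $(g\circ\gamma,H^\gamma)$. This vortex is inner, and its subspace is $\{f\circ\gamma:f\in X\}=X$. By Lemma \ref{order}, there is a unique equivalence between it and $(g,H)$.

By uniqueness, these equivalences define an action of $\Gamma$ on $\D\times\mathbb C^n$ which preserves $k^*$ and $H$. The dual of the quotient bundle is a pair $(V,\phi)$ with a solution of (\ref{eq:bradlow}). By Lemma \ref{stable-inner}, the pair is $\tau$-stable and $X=X(V,\phi)$.

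Finally, if two $\tau$-stable pairs give the same subspace, then the unique equivalence between their lifted vortices commutes with $\Gamma$. It therefore descends to an isomorphism of pairs.
\end{proof}

\begin{example}
Let $\mathfrak g=2$ and $\alpha=1$, so that $\tau=2$. A pair of rank two is stable if and only if it comes from an extension $0\to\mathcal O\to V\to L\to0$ with $\deg L=3$ and with no line subbundle of degree at least 2. For a given $L$, the non-split extensions form the space $\mathbb PH^1(L^{-1})=\mathbb P^3$. Such an extension is unstable exactly when $L(-x)$ lifts to $V$ for some $x\in\Sigma$, that is, when it lies on the image of $\Sigma$ under the embedding $|K_\Sigma\otimes L|$. The periodic invariant subspaces of $A^2_1$ of index two thus form a five-dimensional family: each is given by a line bundle of degree 3 and a point of $\mathbb P^3$ outside a quintic curve.
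\end{example}

\end{document}
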